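\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\K{\mathcal{K}}
\def\A{\mathcal{A}}
\def\I{\mathcal{I}}
\def\X{\mathcal{X}}
\def\LL{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Kingman's model in a random environment:\\ the gamma wave and the comparison of equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
We study an infinite haploid population under selection and mutation, where the mutation probabilities form a stationary ergodic sequence and the type of a mutant may depend on that of its parent. For positive continuous mutation kernels with a regularly varying fitness tail, we prove that whenever the population condenses on the fittest type, the wave that builds the condensate almost surely has a gamma shape. The environment makes the mass of the wave fluctuate forever, but does not affect its shape. No independence, mixing or moment assumption is needed, and critical parameters are allowed. This proves the conjecture of Dereich and M\"orters for these models and answers a question of Yuan.

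We also settle Yuan's comparison conjectures. In Kingman's model, the mean equilibria for i.i.d., constant and frozen random mutation probabilities increase stochastically in this order. For arbitrary mutation kernels, i.i.d.\ mutation probabilities still give the lowest geometric mean fitness, while the comparisons of arithmetic mean fitness and of condensation can be reversed.

\medskip
\noindent{\footnotesize{\em Keywords and phrases.} Mutation-selection balance, House of Cards, Random environment, Condensation, Gamma distribution, Pinning model, Lyapunov exponent.\\
{\em MSC Subject classification:} 60K37, 60F15 (primary), 60G10, 60K05, 92D15 (secondary).}
\end{abstract}

\section{Motivation}

Kingman's House-of-Cards model \cite{K78} describes an infinite haploid population through the distribution $P_n$ of fitness values in generation $n$. Given a mutant distribution $Q$ on $[0,1]$ and mutation probabilities $b_n\in[0,1)$, it reads
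\begin{equation}\label{hoc}
P_n(dx)=(1-b_n)\frac{xP_{n-1}(dx)}{\int yP_{n-1}(dy)}+b_nQ(dx),\quad n\geq1.
\end{equation}
Kingman took $b_n=b$ and proved that $(P_n)$ converges. If $b$ is small and $Q$ has little mass near the largest fitness value, the limit has an atom there, even when no $P_n$ has one. This atom is called the condensate. Dereich and M\"orters \cite{DM13} found how it is formed. If $Q((1-\epsilon,1])\sim\epsilon^\alpha$, the mass arrives in a wave of width $1/n$ whose shape is the gamma distribution with parameter $\alpha$. They conjectured that this shape is common to a large class of models in which selection competes with mutation.

Yuan \cite{Y1,Y2} let the mutation probabilities be i.i.d., proved convergence in law to a random equilibrium, and compared this equilibrium with those of other models. Three problems are left open in \cite[Sections 3.3 and 4]{Y2}.
\begin{enumerate}
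\item[(a)] Does the wave keep its gamma shape in a random environment?
\item[(b)] Is the equilibrium less fit than in the model where one random mutation probability is drawn and then used in all generations?
\item[(c)] Do the comparisons extend to other models of selection and mutation?
\end{enumerate}
We answer all three. The main result concerns (a). It holds for every stationary ergodic sequence of mutation probabilities, and also for mutation kernels that depend on the parent. Whenever there is condensation, almost surely
\begin{equation}\label{intro}
\frac{P_n((1-y/n,1])}{I_n}\longrightarrow\frac1{\Gamma(\alpha)}\int_0^yt^{\alpha-1}e^{-t}dt,\quad\forall\,y>0,
\end{equation}
where $(I_n)$ is the stationary process of equilibrium condensate sizes.

The proof in \cite{DM13} rests on a renewal equation whose weights have a sum smaller than one. A random environment offers no such contraction. Condensation can coexist with arbitrarily long periods in which mutation dominates and almost destroys the condensate, and (\ref{intro}) has to hold during these periods too.

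Gamma waves have been obtained for a class of deterministic equations by Betz, Dereich and M\"orters \cite{BDM18}, and condensation in periodic environments has been studied by Coron and H\'enard \cite{CH24}. The work closest to our proof concerns the disordered pinning model, whose partition function solves the linearised form of (\ref{hoc}). For i.i.d.\ disorder with exponential moments and strictly subcritical parameters, Mourrat \cite{M12} showed that the partition functions are summable. Under the same conditions, Alexander and Zygouras \cite{AZ14} showed that a long polymer makes a single big jump, in probability. We use the same forward and backward sums as they do, but replace their probability estimates by a pathwise induction. This gives an almost sure asymptotic formula for stationary ergodic disorder (Corollary \ref{pin}).

\section{Models}

\subsection{Three House-of-Cards models}

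In (\ref{hoc}) we assume, as in \cite{Y2}, that $Q\neq\delta_0$ and that the supremum $h$ of the support of $P_0$ is at least that of $Q$. Only ratios of fitness values matter, so we take $h=1$.

{\it Kingman's model} is the case $b_n=b$. Put $G(t)=\int\frac{Q(dx)}{1-tx}$ for $t\in[0,1]$. For $b\in(0,1)$, let $t_b$ solve $G(t)=1/b$ if $G(1)\geq1/b$, and let $t_b=1$ otherwise. By \cite{K78}, $(P_n)$ converges weakly to
\begin{equation}\label{Kb}
\K_b(dx)=\frac{bQ(dx)}{1-t_bx}+\big(1-bG(t_b)\big)\delta_1(dx).
\end{equation}
For $b=0$ the limit is $\K_0=\delta_1$.

Let $\beta\in[0,1)$ be a random variable with mean $b>0$. In {\it the i.i.d.\ model}, the $b_n$'s are independent copies of $\beta$. By \cite[Theorem 2]{Y1}, $(P_n)$ converges in law to a random probability measure $\I$, whose law does not depend on $P_0$. In {\it the frozen model}, $b_n=\beta$ for all $n$, and the limit is $\A=\K_\beta$. These are the first and second random models of \cite{Y2}.

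\subsection{The model with a general mutation kernel}

Let $\X$ be a measurable space of types and $w:\X\to[0,1]$ a measurable fitness function, with $w(o)=1$ at some type $o$. Let $M$ be a Markov kernel on $\X$, and put $Q=M(o,\cdot)$. For a finite measure $\lambda$, we write $|\lambda|$ for its mass, $w\lambda$ for the measure with density $w$ with respect to $\lambda$, and $\lambda M=\int M(x,\cdot)\lambda(dx)$. The total variation norm is $\|\cdot\|$.

Let $(\beta_n)_{n\in\Z}$ be a stationary ergodic sequence in $[0,1)$ with mean $b>0$. Starting from a probability measure $P_0$ with $|wP_0|>0$, define
\begin{equation}\label{gen}
P_n=\frac{(1-\beta_n)\,wP_{n-1}+\beta_n\,(wP_{n-1})M}{\overline w_{n-1}},\qquad\overline w_n:=|wP_n|.
\end{equation}
So $\overline w_n$ is the mean fitness. We recover (\ref{hoc}) with $\X=[0,1]$, $w(x)=x$, $o=1$ and $M(x,\cdot)=Q$, which we call {\it the House-of-Cards case}.

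\section{Notations and results}

\subsection{Preliminary results}

Put $\xi_n=\beta_n/(1-\beta_n)$ and introduce the positive linear maps
$$T_n\lambda=w\lambda+\xi_n(w\lambda)M,\qquad T_{j,n}=T_n\cdots T_{j+1},\qquad T_{n,n}=\mathrm{Id}.$$
Then $P_n=\mu_n/|\mu_n|$, where $\mu_n:=T_{0,n}P_0$. The mutants born in generation $i\geq1$ are described by
$$\nu_i:=\xi_i(w\mu_{i-1})M,\qquad u_i:=|\nu_i|=\beta_i|\mu_i|.$$
We can sort lineages by their first mutation or by their last one. By induction, this gives
\begin{align}
T_{a,n}\lambda&=w^{n-a}\lambda+\sum_{a<j\leq n}\xi_jT_{j,n}\big[(w^{j-a}\lambda)M\big],\label{first}\\
\mu_n&=w^nP_0+\sum_{i=1}^nw^{n-i}\nu_i.\label{last}
\end{align}
By (\ref{first}), $T_{a,n}\delta_o$ increases as $a\to-\infty$ to
$$\Lambda_n:=\delta_o+\sum_{j\leq n}\xi_jT_{j,n}Q.$$
Its mass is
$$N_n:=1+\sum_{j\leq n}z_{j,n}\in[1,\infty],\quad\text{ where }z_{j,n}:=\xi_j|T_{j,n}Q|.$$
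The sequence $(\Lambda_n)$ is stationary and $\Lambda_n=T_n\Lambda_{n-1}$, so $N_n\leq(1+\xi_n)N_{n-1}$. By ergodicity, either almost surely all $N_n$'s are finite, or almost surely all are infinite.

When speaking of condensation we assume that mutation never produces $o$, that is, $M(x,\{o\})=0$ for all $x$. Then
$$I_n:=1/N_n$$
is the frequency of $o$ at time $n$ in a population started from $\delta_o$ in the remote past.

\begin{definition}
There is condensation if $N_0<\infty$ almost surely. In this case $\I_n:=\Lambda_n/N_n$ is a stationary solution of (\ref{gen}), and its atom $I_n$ at $o$ is the condensate size.
\end{definition}

In the i.i.d.\ model, $\I$ is constructed as the total variation limit of populations started from $\delta_1$ in the remote past \cite[Lemma 1]{Y1}. Hence $\I(\{1\})$ has the law of $I_0$, and our definition agrees with that of \cite{Y1,Y2}.

\subsection{Main results}

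{\bf\noindent 1). The shape of the wave.}

\vspace{2mm}

Let $m(t):=\int w^tdQ$ for $t>0$, and $m(0)=1$. We use the following assumptions.
\begin{enumerate}
\item[(H1)] $\X$ is a compact metric space, $w$ is continuous, $w(x)<1$ for $x\neq o$, and $Q(\{o\})=0$. Moreover $M(x,dy)=\kappa(x,y)Q(dy)$, where $\kappa$ is continuous and strictly positive, and $\kappa(o,\cdot)=1$.
\item[(H2)] There is a constant $C$ such that $0<m(t)\leq Cm(2t)$ and $\int w^tdP_0\leq Cm(t)$ for all $t>0$.
\end{enumerate}
In the House-of-Cards case, (H1) only says that $Q(\{1\})=0$. Neither assumption restricts the environment.

\begin{theorem}[Structure of the population]\label{struct}
Assume (H1) and (H2).
\begin{enumerate}
\item If there is no condensation, then no mass accumulates at $o$:
$$\lim_{\epsilon\to0}\limsup_{n\to\infty}\E\big[P_n(w>1-\epsilon)\big]=0.$$
\item If there is condensation, then almost surely $\Pi:=P_0+\sum_{i\geq1}\nu_i$ is a finite measure, of the form $P_0+\phi Q$ with $\phi$ continuous and strictly positive. With $W_n:=w^n\Pi/|w^n\Pi|$, almost surely
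\begin{equation}\label{tv}
\big\|P_n-(\I_n-I_n\delta_o)-I_nW_n\big\|\to0\quad\text{ and }\quad\frac{|\mu_n|}{|w^n\Pi|\,N_n}\to1.
\end{equation}
\end{enumerate}
\end{theorem}

So $P_n$ is asymptotically the equilibrium $\I_n$, with its atom replaced by the wave $W_n$. The wave consists of the unmutated descendants of the earliest generations.

\begin{theorem}[The gamma wave]\label{gamma}
Assume (H1). Suppose that $F(\epsilon):=Q(w>1-\epsilon)$ is regularly varying at $0$ with index $\alpha>0$, and that $P_0(w>1-\epsilon)/F(\epsilon)$ has a finite limit, possibly zero, as $\epsilon\to0$. If there is condensation, then almost surely
$$\lim_{n\to\infty}\frac{P_n(w>1-y/n)}{I_n}=\frac1{\Gamma(\alpha)}\int_0^yt^{\alpha-1}e^{-t}dt,\quad\forall\,y>0.$$
\end{theorem}

For constant $\beta_n$ in the House-of-Cards case, this contains the theorem of \cite{DM13}. It also covers continuum-of-alleles models on a closed ball of $\R^d$, with a positive continuous mutation density and a unique optimum which is interior and nondegenerate. There $\alpha=d/2$.

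\begin{remark}
Expanding $N_0$ over all mutation times gives a simple sufficient condition for condensation. If $(\beta_n)$ is i.i.d.\ and $\max\kappa\cdot\E[\xi_0]\sum_{k\geq1}m(k)<1$, then $\E[N_0]<\infty$. The theorems need only $N_0<\infty$. In particular they apply at a critical point whenever there is condensation at that point.
\end{remark}

Condensation is a statement about a sum over the past, while the finiteness of $\Pi$ is a statement about a sum over the future. Neither the environment nor the kernel is assumed reversible. We pass from one sum to the other with the following lemma, which needs no integrability.

\begin{lemma}\label{reflect}
Let $(Y_n)_{n\in\Z}$ be a stationary sequence in $[0,\infty)$, and let $(c_n)_{n\geq1}$ be nonnegative and nonincreasing. If $\sum_{n\geq1}c_nY_{-n}<\infty$ almost surely, then $\sum_{n\geq1}c_nY_n<\infty$ almost surely.
\end{lemma}

Theorem \ref{struct} contains a renewal theorem in a random environment. Define
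$$Z_{j,j}=1,\qquad Z_{j,n}=\xi_n\sum_{j\leq i<n}Z_{j,i}\,m(n-i),\quad n>j.$$
This is the partition function of the pinning model with inter-arrival weights $m(k)$ and site weights $\xi_n$.

\begin{corollary}\label{pin}
Let $Q$ be a probability measure on $[0,1)$ with $0<m(t)\leq Cm(2t)$ for all $t>0$, where $m(t)=\int x^tQ(dx)$. Let $(\xi_n)$ be a stationary ergodic sequence in $(0,\infty)$. If $\sum_{j\leq0}\xi_jZ_{j,0}<\infty$ almost surely, then almost surely $\sum_{i\geq0}Z_{0,i}<\infty$ and
$$Z_{0,n}\sim\Big(\sum_{i\geq0}Z_{0,i}\Big)\,m(n)\,\Big(\sum_{j\leq n}\xi_jZ_{j,n}\Big),\quad n\to\infty.$$
\end{corollary}

For constant weights this is a case of the classical theorem of Chover, Ney and Wainger \cite{CNW73}. The last factor is stationary and in general unbounded. This is consistent with the failure of almost sure tightness of the number of contacts found in \cite{AZ14}.

\vspace{3mm}

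{\bf\noindent 2). Comparison of the three House-of-Cards models.}

\vspace{2mm}

From now on (H1) and (H2) are not assumed.

\begin{theorem}\label{order}
Consider the House-of-Cards case.
\begin{enumerate}
\item For every nondecreasing $f:[0,1]\to\R$, the function $s\mapsto\int fd\K_s$ is convex on $[0,1)$, and
\begin{equation}\label{chain}
\E\Big[\int fd\I\Big]\leq\int fd\K_b\leq\E\Big[\int fd\A\Big].
\end{equation}
\item If $Q(\{1\})=0$, then $\E[I_0]\leq\K_b(\{1\})$ for every stationary ergodic sequence $(\beta_n)$ with mean $b$. The inequality is strict if $\K_b(\{1\})>0$ and $\beta_0$ is not constant.
\end{enumerate}
\end{theorem}

For moments and for the condensate size, the first inequality in (\ref{chain}) is \cite[Theorem 5]{Y2}, and we follow the idea used there of proving concavity in each mutation probability. For the condensate size, the second inequality is the first assertion of \cite[Theorem 7]{Y2}. Taking $f(x)=x^k$ in (\ref{chain}) shows that the frozen model dominates the i.i.d.\ model in all moments. This proves the conjecture in (b).

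\begin{remark}
The second assertion of \cite[Theorem 7]{Y2} is that $\E[\int yd\A]$ and $\int yd\K_b$ cannot be ordered in general. It rests on a computation according to which $s\mapsto\int yd\K_s$ is not convex for uniform $Q$. Theorem \ref{order} shows that this assertion is incorrect. Lemma \ref{convex} in the Appendix gives a second proof of the convexity.
\end{remark}

\vspace{3mm}

{\bf\noindent 3). Comparison for general mutation kernels.}

\vspace{2mm}

For $s\in[0,1)$, let $\rho(s)$ be the spectral radius of the operator
$$\LL_sf=w\cdot\big((1-s)f+sMf\big)$$
on bounded measurable functions. This is the growth rate under the constant mutation probability $s$. It is the equilibrium mean fitness in the House-of-Cards case, and also in every finite irreducible model.

\begin{theorem}\label{univ}
Let $\X$, $w$ and $M$ be arbitrary, and let the $\beta_n$'s be independent copies of $\beta$. Then $\rho(b)\leq\E[\rho(\beta)]$, and almost surely
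$$\limsup_{n\to\infty}\frac1n\sum_{k=0}^{n-1}\ln\overline w_k\leq\min\big\{\ln\rho(b),\ \E[\ln\rho(\beta)]\big\}.$$
\end{theorem}

The convexity of $\rho$, which gives the first assertion, comes from \cite{C81,Ka82,A12}, and the bound by $\ln\rho(b)$ is the usual annealed bound. The main point is the bound by $\E[\ln\rho(\beta)]$, which extends \cite[Theorem 6]{Y2} to every kernel, reversible or not. For general products of i.i.d.\ nonnegative matrices, the Lyapunov exponent can exceed the mean logarithm of the spectral radius.

The remaining comparisons involving the i.i.d.\ model are not universal.

\begin{theorem}\label{counter}
Let the $\beta_n$'s be independent copies of $\beta$.
\begin{enumerate}
\item For every nonconstant $\beta$ bounded away from $0$, there is a model with three types in which
$$\lim_{n\to\infty}\E[\overline w_n]>\rho(b)=\E[\rho(\beta)].$$
\item Let $\beta$ be uniform on $\{0,1/4\}$. There is a model with finitely many types which has condensation in the environment $(\beta_n)$, but none for the constant mutation probability $b=1/8$.
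\end{enumerate}
\end{theorem}

\section{Perspectives}

Theorems \ref{struct} and \ref{gamma} describe the population whenever it condenses, but they do not locate the condensation threshold. Their proofs use (H2) in an essential way, so mutant distributions whose tail is thinner than every power need another argument. It would also be natural to let the optimal type move with the environment.

Two questions on comparisons remain. The first is whether the frozen model dominates every stationary environment with the same marginal law, in the sense of (\ref{chain}). The second is to characterise the pairs $(w,M)$ for which (\ref{chain}) holds. In both examples of Theorem \ref{counter}, some mutations lead from a less fit type to a fitter one.

\section{Proofs}

\subsection{Proof of Lemma \ref{reflect}}

\begin{proof}[\bf Proof of Lemma \ref{reflect}]
Put $S_k=\sum_{n\geq1}c_nY_{k-n}$. Fix $L>0$ and let $\chi_k$ be the indicator of $\{S_k\leq L\}$. Let $\chi'_k$ be the indicator of the event
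$$\sum_{l=1}^r(1-\chi_{k+l})\leq r/8,\quad\forall\,r\geq1.$$
By the maximal ergodic inequality, $\P(\chi_0'=0)\leq8\P(S_0>L)$.

If $\chi'_{-n}=1$, then $\chi_l=0$ for at most $n/4$ integers $l\in(-n,n]$. The interval $(n/2,n]$ contains at least $n/2$ integers. Hence $\chi'_{-n}\leq\frac4n\sum_{n/2<l\leq n}\chi_l$, and
$$\sum_{n\geq1}c_n\chi'_{-n}\leq\sum_{l\geq1}\chi_l\sum_{l\leq n<2l}\frac{4c_n}n\leq4\sum_{l\geq1}c_l\chi_l.$$
Using stationarity twice,
$$\E\Big[\chi_0'\sum_{n\geq1}c_nY_n\Big]=\E\Big[Y_0\sum_{n\geq1}c_n\chi'_{-n}\Big]\leq4\E\Big[Y_0\sum_{l\geq1}c_l\chi_l\Big]=4\E[\chi_0S_0]\leq4L.$$
So $\P(\sum_nc_nY_n=\infty)\leq8\P(S_0>L)$. Let $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{struct}}

We enlarge $C$ so that also $C^{-1}\leq\kappa\leq C$. Then every finite measure $\lambda$ satisfies
\begin{equation}\label{comp}
C^{-1}|\lambda|\,Q\leq\lambda M\leq C|\lambda|\,Q.
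\end{equation}
Together with (\ref{first}), this gives
\begin{equation}\label{upper}
|T_{a,n}\lambda|\leq|w^{n-a}\lambda|+C\sum_{a<j\leq n}|w^{j-a}\lambda|\,z_{j,n}\leq C|\lambda|N_n.
\end{equation}

The next two lemmas assume condensation. For real $r\geq0$, let
$$\tau_n(r):=\sum_{j\leq n-r}z_{j,n}.$$
These functions are stationary in $n$ and decrease to $0$ as $r\to\infty$. By Egorov's theorem, there are a constant $L$ and a deterministic function $\eta(r)\to0$ such that the event
$$\big\{N_n\leq L,\ \ \tau_n(r)\leq\eta(r)\text{ for all }r\geq0\big\}$$
has positive probability. We call $n$ a {\it good time} if this event occurs. By the ergodic theorem the good times almost surely have a positive density. So almost surely, for all $0<s<s'$, the interval $[sn,s'n]$ contains a good time once $n$ is large.

The first lemma transfers the smallness of $\tau_n$ from good times to all times.

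\begin{lemma}\label{tail}
Almost surely, $\tau_n(\delta n)/N_n\to0$ for every $\delta\in(0,1)$.
\end{lemma}
\begin{proof}
For large $n$ choose a good time $g\in[(1-\delta/2)n,n]$, and put $\lambda=\sum_{j\leq(1-\delta)n}\xi_jT_{j,g}Q$. Then $|\lambda|\leq\tau_g(\delta n/2)\leq\eta(\delta n/2)$. By (\ref{upper}),
$$\tau_n(\delta n)=|T_{g,n}\lambda|\leq C\eta(\delta n/2)N_n.$$
\end{proof}

\begin{lemma}\label{boot}
Almost surely, $\sum_{i\geq1}u_i<\infty$ and $\sup_{n\geq1}\frac{|\mu_n|}{m(n)N_n}<\infty$.
\end{lemma}
\begin{proof}
Let $v_n=1+u_1+\cdots+u_n$, with $v_0=1$, and
$$R_n:=\frac{|\mu_n|}{v_{n-1}m(n)N_n}.$$
We first show that $(R_n)$ is bounded. For large $n$ choose a good time $g\in[n/4,n/2]$. If $j>3n/4$, then (\ref{last}), (\ref{comp}) and (H2) give
$$|w^{j-g}\mu_g|\leq Cm(j)+C\sum_{i=1}^gu_im(j-i)\leq Cv_gm(n/4)\leq C^3v_gm(n).$$
If $g<j\leq3n/4$, we only use $|w^{j-g}\mu_g|\leq|\mu_g|$. Applying (\ref{upper}) to $\mu_n=T_{g,n}\mu_g$, we obtain
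$$|\mu_n|\leq C|\mu_g|\tau_n(n/4)+C^4v_gm(n)N_n.$$
Since $g$ is good, $|\mu_g|=R_gv_{g-1}m(g)N_g\leq C^2LR_gv_{n-1}m(n)$. Therefore
$$R_n\leq C^3L\frac{\tau_n(n/4)}{N_n}R_g+C^4.$$
By Lemma \ref{tail}, $R_n\leq\frac12\max_{k<n}R_k+C^4$ for all large $n$. Induction gives $H:=\sup_nR_n<\infty$.

Now put $Y_n=\beta_nN_n=\xi_n|w\Lambda_{n-1}|$. Expand $\Lambda_0=T_{a,0}\Lambda_a$ by the last mutation, as in (\ref{last}), and let $a\to-\infty$. By (\ref{comp}),
$$N_0\geq C^{-1}\sum_{n\geq1}m(n)Y_{-n}.$$
Lemma \ref{reflect} then shows that $\sum_{n\geq1}m(n)Y_n<\infty$ almost surely. Finally $u_n=\beta_n|\mu_n|\leq Hv_{n-1}m(n)Y_n$, so that
$$v_n\leq\prod_{k=1}^\infty\big(1+Hm(k)Y_k\big)<\infty.$$
Both assertions follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{struct}]
1. Fix $r\geq1$ and let $n>r$. By (\ref{last}),
$$\mu_n=w^r\mu_{n-r}+\sum_{n-r<i\leq n}w^{n-i}\nu_i.$$
This identity and (\ref{comp}) give $|\mu_n|\geq C^{-1}m(r)\sum_{n-r<i\leq n}u_i$. On the other hand, (\ref{first}) and (\ref{comp}) give
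$$|\mu_n|\geq|w^r\mu_{n-r}|\Big(1+C^{-1}\sum_{n-r<j\leq n}z_{j,n}\Big).$$
By stationarity we deduce that
$$\E\big[P_n(w>1-\epsilon)\big]\leq\E\Big[\Big(1+C^{-1}\sum_{-r<j\leq0}z_{j,0}\Big)^{-1}\Big]+\frac{C^2Q(w>1-\epsilon)}{m(r)}.$$
The second term vanishes as $\epsilon\to0$, because $Q(\{o\})=0$. The first vanishes as $r\to\infty$, because $N_0=\infty$.

\vspace{2mm}

\noindent 2. We fix an environment for which Lemmas \ref{tail} and \ref{boot} hold, the good times have a positive density, and $\beta_i>0$ for some $i\geq1$. The symbols $O(\cdot)$ and $o(\cdot)$ may depend on this environment. Let $v=1+\sum_iu_i$. Each $\nu_i$ has a continuous density with respect to $Q$, with values in $[C^{-1}u_i,Cu_i]$, and some $u_i$ is positive. So $\Pi=P_0+\phi Q$ with $\phi$ continuous and strictly positive. By (H2), the ratio of $\pi_n:=|w^n\Pi|$ to $m(n)$ is bounded away from $0$ and $\infty$. We shall prove that
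\begin{equation}\label{goal}
\big\|\mu_n-w^n\Pi-\pi_n(\Lambda_n-\delta_o)\big\|=o\big(m(n)N_n\big).
\end{equation}
Taking masses in (\ref{goal}) gives $|\mu_n|\sim\pi_nN_n$. Dividing (\ref{goal}) by $\pi_nN_n$ then gives (\ref{tv}).

Fix $\delta\in(0,1/4)$, and for large $n$ choose a good time $g\in[n/4,n/2]$. By Lemma \ref{boot} and (H2), $|\mu_g|=O(m(n))$. For $n/4\leq t\leq n$ we have
$$0\leq w^t-w^n\leq(n-t)\,w^{n/4}\ln(1/w)\leq8\,\frac{n-t}n\,w^{n/8}.$$
Let $(1-\delta)n<j\leq n$. By (\ref{last}),
$$w^{j-g}\mu_g-w^n\Pi=(w^j-w^n)P_0+\sum_{i\leq g}(w^{j-i}-w^n)\nu_i-\sum_{i>g}w^n\nu_i,$$
and $j-i\geq n/4$ for $i\leq g$. Hence, uniformly in these $j$,
\begin{equation}\label{close}
\|w^{j-g}\mu_g-w^n\Pi\|\leq8C^4m(n)\Big(\delta v+\sum_{i\geq1}u_i\min\{i/n,1\}\Big)=\big(8C^4v\delta+o(1)\big)m(n),
\end{equation}
where the last step is by dominated convergence.

Next let $\omega(x)=\sup_y|\kappa(x,y)-1|$. By (H1), $\omega$ is bounded and $\omega(x)\to0$ as $x\to o$. Outside any neighbourhood of $o$ the function $w^n$ is exponentially small, whereas $m(n)$ decays at most polynomially by (H2). So $\int\omega w^nd\Pi=o(m(n))$. For the same values of $j$, the signed measure
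$$\sigma_j:=(w^{j-g}\mu_g)M-\pi_nQ$$
therefore has a density with respect to $Q$ whose absolute value is at most
\begin{equation}\label{dens}
C\|w^{j-g}\mu_g-w^n\Pi\|+\int\omega w^nd\Pi\leq\big(8C^5v\delta+o(1)\big)m(n).
\end{equation}

Now apply (\ref{first}) to $\mu_n=T_{g,n}\mu_g$. The signed measure in (\ref{goal}) equals
\begin{align*}
&\big(w^{n-g}\mu_g-w^n\Pi\big)+\sum_{(1-\delta)n<j\leq n}\xi_jT_{j,n}\sigma_j\\
&\qquad+\sum_{g<j\leq(1-\delta)n}\xi_jT_{j,n}\big[(w^{j-g}\mu_g)M\big]-\pi_n\sum_{j\leq(1-\delta)n}\xi_jT_{j,n}Q.
\end{align*}
By (\ref{close}), (\ref{dens}) and the positivity of $T_{j,n}$, the first line has norm at most $(8C^5v\delta+o(1))m(n)N_n$. The second line has norm at most $(C|\mu_g|+\pi_n)\tau_n(\delta n)$, which is $o(m(n)N_n)$ by Lemma \ref{tail}. As $\delta$ is arbitrary, (\ref{goal}) follows.
\end{proof}

\subsection{Proofs of Theorem \ref{gamma} and Corollary \ref{pin}}

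\begin{proof}[\bf Proof of Theorem \ref{gamma}]
Let $c=\lim_{\epsilon\to0}P_0(w>1-\epsilon)/F(\epsilon)$. Karamata's theorem \cite[Section 1.7]{BGT}, applied to the images of $Q$ and $P_0+Q$ under $-\ln w$, gives
$$m(t)\sim\Gamma(\alpha+1)F(1/t),\qquad\frac1{m(t)}\int w^tdP_0\to c,\qquad t\to\infty.$$
So (H2) holds and Theorem \ref{struct} applies. The sets $\{w>1-\epsilon\}$ shrink to $o$. Hence $\Pi(w>1-\epsilon)\sim c'F(\epsilon)$ with $c'=c+\phi(o)>0$, and $\pi_n=|w^n\Pi|\sim c'\Gamma(\alpha+1)F(1/n)$.

Fix $y>0$ and let $B_n=\{w>1-y/n\}$. The image of $\Pi/(c'F(1/n))$ under $n(1-w)$ has a distribution function which converges to $t^\alpha$. Also $(1-t/n)^n\to e^{-t}$ uniformly on $[0,y]$. Therefore
\begin{equation}\label{wn}
\frac{(w^n\Pi)(B_n)}{\pi_n}\to\frac1{\Gamma(\alpha+1)}\int_0^y\alpha t^{\alpha-1}e^{-t}dt.
\end{equation}
On $B_n$ we have $0\leq w^{n-i}-w^n\leq iy/n$ for $i\leq n$. Moreover $Q(B_n)=O(m(n))$. By (\ref{last}) and the summability of $(u_i)$,
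$$\big|\mu_n(B_n)-(w^n\Pi)(B_n)\big|\leq CQ(B_n)\Big(\frac yn\sum_{i\leq n}iu_i+\sum_{i>n}u_i\Big)=o(\pi_n).$$
Finally, by (\ref{tv}),
$$\frac{P_n(B_n)}{I_n}=\frac{N_n\mu_n(B_n)}{|\mu_n|}\sim\frac{\mu_n(B_n)}{\pi_n},$$
and we conclude by (\ref{wn}). The exceptional null set does not depend on $y$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{pin}]
Take the House-of-Cards case with $\beta_n=\xi_n/(1+\xi_n)$ and $P_0=Q$. By (\ref{last}), $u_n=Z_{0,n}$, so $\Pi=(\sum_{i\geq0}Z_{0,i})Q$. In the same way $\beta_n|T_{j,n}Q|=Z_{j,n}$ for $j<n$. Since $\beta_n(1+z_{n,n})=\xi_n$, we get
$$\beta_nN_n=\sum_{j\leq n}\xi_jZ_{j,n}.$$
Thus the hypothesis means that there is condensation, and (\ref{tv}) gives $Z_{0,n}=\beta_n|\mu_n|\sim|w^n\Pi|\,\beta_nN_n$.
\end{proof}

\subsection{Proof of Theorem \ref{order}}

\begin{lemma}\label{concave}
In (\ref{hoc}) with $P_0=\delta_1$, and for nondecreasing $f$, the integral $\int fdP_n$ is concave in each of $b_1,\dots,b_n$ separately.
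\end{lemma}
\begin{proof}
Let $Q^j=x^jQ/m(j)$ for $j\geq0$ and $Q^\infty=\delta_1$, and let $r_j$ be the mean of $Q^j$. These measures increase stochastically with $j$. Fix $k\leq n$ and all $b_i$ with $i\neq k$. Let $(U_t)_{t\geq k}$ and $(V_t)_{t\geq k}$ follow (\ref{hoc}), where $U_k$ is the size-biased version of $P_{k-1}$ and $V_k=Q$. Both are mixtures of the $Q^j$'s:
$$U_t=\sum_{0\leq j\leq\infty}a_j(t)Q^j,\qquad V_t=\sum_{0\leq j\leq t-k}a'_j(t)Q^j.$$
The coefficients evolve by
$$a_0(t+1)=b_{t+1},\qquad a_{j+1}(t+1)=\frac{(1-b_{t+1})r_ja_j(t)}{\int xdU_t},$$
and likewise for $a'$.

We claim that $a_j(t)\leq a_j'(t)$ for $j\leq t-k$. This is clear for $t=k$. If it holds at time $t$, then $U_t$ is obtained from $V_t$ by moving weight from indices $j\leq t-k$ to indices $j>t-k$. So $U_t$ stochastically dominates $V_t$. In particular $\int xdU_t\geq\int xdV_t$, and the recursion gives the claim at time $t+1$. Consequently
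$$p:=\prod_{t=k}^{n-1}\int xdU_t\ \geq\ q:=\prod_{t=k}^{n-1}\int xdV_t>0,\qquad\int fdU_n\geq\int fdV_n.$$
We have $P_k=(1-b_k)U_k+b_kV_k$, and (\ref{hoc}) is linear up to normalisation. Hence $P_n$ is proportional to $(1-b_k)pU_n+b_kqV_n$, which means that
$$\int fdP_n=\int fdU_n-\Big(\int fdU_n-\int fdV_n\Big)\frac{b_kq}{p-b_k(p-q)}.$$
The last fraction is convex in $b_k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{order}]
1. Start from $P_0=\delta_1$. By Lemma \ref{concave} and Jensen's inequality, replacing the independent variables $\beta_1,\dots,\beta_n$ by $b$ one at a time can only increase $\E[\int fdP_n]$. Letting $n\to\infty$ gives the first inequality of (\ref{chain}) for continuous nondecreasing $f$. Such functions determine the stochastic order, so it holds for all nondecreasing $f$.

For the convexity, let $\psi=f(1)-f$. This function is nonnegative and nonincreasing, and $\psi(1)=0$. Define
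$$G_\psi(t)=\int\frac{\psi(x)Q(dx)}{1-tx},\qquad\Phi(y)=G_\psi\big(G^{-1}(\min\{y,G(1)\})\big),\quad y\geq1.$$
By (\ref{Kb}), $\int\psi d\K_s=s\Phi(1/s)$ for $s\in(0,1)$. If $y=G(t)$ with $t<1$, then
$$\Phi'(y)=\frac{\int\psi(x)\,x(1-tx)^{-2}Q(dx)}{\int x(1-tx)^{-2}Q(dx)}\geq0.$$
For $t<t'<1$, the ratio $(1-tx)/(1-t'x)$ increases in $x$. So the probability measure proportional to $x(1-tx)^{-2}Q(dx)$ increases stochastically with $t$, and $\Phi'$ is nonincreasing on $[1,G(1))$. If $G(1)<\infty$, then $\Phi$ is continuous at $G(1)$ and constant afterwards. Thus $\Phi$ is concave on $[1,\infty)$, which implies that $s\Phi(1/s)$ is concave on $(0,1)$. As this function is nonnegative and $\int\psi d\K_0=0$, the concavity extends to $[0,1)$. Hence $s\mapsto\int fd\K_s$ is convex, and Jensen's inequality gives the second inequality of (\ref{chain}).

\vspace{2mm}

\noindent 2. We may assume condensation, since otherwise $I_0=0$. Expanding $T_{a,n}\delta_1$ by the last mutation and letting $a\to-\infty$ gives, by monotone convergence,
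\begin{equation}\label{volterra}
N_n-1=\sum_{j\geq0}m(j)\beta_{n-j}N_{n-j}.
\end{equation}
The sequence $(m(j))_{j\geq0}$ is positive and log-convex, with $m(0)=1$. Kaluza's theorem \cite{Kal28} states that for such a sequence there are numbers $k_j\geq0$ with $m(n)=\sum_{j=1}^nk_jm(n-j)$ for all $n\geq1$. Here $k_1=m(1)>0$, and generating functions give $\sum_jk_j=1-1/G(1)$. Inserting this recursion into (\ref{volterra}) yields $N_0-1=\beta_0N_0+\sum_jk_j(N_{-j}-1)$. We divide by $N_0$ and take expectations:
\begin{equation}\label{ident}
1-b=\frac{\E[I_0]}{G(1)}+\sum_{j\geq1}k_j\,\E\Big[\frac{N_{-j}}{N_0}\Big].
\end{equation}
By Lemma \ref{ratio} in the Appendix, each expectation in the sum is at least $1$. So $b\leq(1-\E[I_0])/G(1)$. It follows that $bG(1)<1$ and
$$\E[I_0]\leq1-bG(1)=\K_b(\{1\}).$$
Equality forces $N_{-1}=N_0$ almost surely. Then $(N_n)$ is constant by ergodicity, and the identity preceding (\ref{ident}) shows that $\beta_0$ is constant.
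\end{proof}

\subsection{Proof of Theorem \ref{univ}}

We divide the population size by a suitable function of the environment before averaging. This is the constrained annealing of Morita \cite{Mo64}.

\begin{proof}[\bf Proof of Theorem \ref{univ}]
By Lemma \ref{convex} in the Appendix, $\rho$ is convex, so $\rho(b)\leq\E[\rho(\beta)]$. By (\ref{gen}) and induction,
$$\prod_{k=0}^{n-1}\overline w_k=\int\LL_{\beta_1}\cdots\LL_{\beta_n}1\,dP_0.$$
Fix $\epsilon>0$, and let $\ell$ be either the function $\rho+\epsilon$ or the constant function $\rho(b)+\epsilon$. Put
$$c=\E\Big[\frac1{\ell(\beta)}\Big],\qquad s=\frac1c\,\E\Big[\frac\beta{\ell(\beta)}\Big].$$
As $\LL_\beta$ is affine in $\beta$, we have $\E[\LL_\beta/\ell(\beta)]=c\LL_s$.

In both cases $c\rho(s)<1$. For the constant function this holds because $s=b$. For $\ell=\rho+\epsilon$, we apply Jensen's inequality to the law of $\beta$ reweighted by $1/(c\,\ell(\beta))$, whose mean is $s$. It gives
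$$c\rho(s)\leq\E\Big[\frac{\rho(\beta)}{\rho(\beta)+\epsilon}\Big]<1.$$
By independence,
$$\sum_{n\geq1}\E\Big[\prod_{k=1}^n\frac{\overline w_{k-1}}{\ell(\beta_k)}\Big]=\sum_{n\geq1}c^n\int\LL_s^n1\,dP_0<\infty.$$
So the products on the left tend to $0$ almost surely. By the law of large numbers, $\limsup_n\frac1n\sum_{k<n}\ln\overline w_k\leq\E[\ln\ell(\beta)]$. Let $\epsilon\downarrow0$ along a sequence.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

\begin{proof}[\bf Proof of Theorem \ref{counter}]
1. Suppose that $\beta\geq b_*>0$. Let $\theta(s)=\frac{1-s}{1-s/2}$, which is decreasing and concave, and choose $a$ with $1<a<1/\theta(b_*)$. Take types $0,1,2$ with fitness values $1,a,0$. (Dividing these by $a$, so that $w\leq1$, divides $\overline w_n$ and $\rho$ by the same factor.) A mutant of type $0$ has type $0$ or $1$ with equal probabilities, and all other mutants have type $2$. Start from $P_0=\delta_0$.

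The matrix $\LL_s$ is triangular with diagonal entries $1-s/2$, $a(1-s)$ and $0$. So $\rho(s)=1-s/2$ for $s\geq b_*$, and $\rho(b)=\E[\rho(\beta)]$. Let $y_n=aP_n(\{1\})/P_n(\{0\})$. By (\ref{gen}),
\begin{equation}\label{three}
y_n-1=a\theta(\beta_n)(y_{n-1}-1)+a-1,\qquad\overline w_n=\Big(1-\frac{\beta_n}2\Big)\frac{1+y_n}{1+y_{n-1}}.
\end{equation}
As $a\theta(\beta_n)\leq a\theta(b_*)<1$, the sequence $(y_n)$ converges in law to a bounded nonconstant variable $y_\infty$. By the concavity of $\theta$,
$$\E[y_\infty]=1+\frac{a-1}{1-a\E[\theta(\beta)]}\leq y_*:=1+\frac{a-1}{1-a\theta(b)}.$$
Given $y_{n-1}$, the quantity $\overline w_n$ is affine in $\beta_n$, and $\E[\overline w_n\,|\,y_{n-1}]=\Psi(y_{n-1})$ with
$$\Psi(y)=a(1-b)+\frac{1-b/2-a(1-b)+ab/2}{1+y}.$$
The numerator is positive, so $\Psi$ is decreasing and strictly convex. Since $y_*$ is the fixed point of (\ref{three}) for $\beta_n=b$, we have $\Psi(y_*)=1-b/2$. Therefore
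$$\lim_{n\to\infty}\E[\overline w_n]=\E[\Psi(y_\infty)]>\Psi(\E[y_\infty])\geq\Psi(y_*)=\rho(b).$$

\vspace{2mm}

\noindent 2. Take types $o=0,1,\dots,2k$. Mutation sends $i$ to $i+1$ for $i<2k$, and sends $2k$ to $1$. The fitness is $1$ at type $0$, is $\epsilon=1/100$ at types $1,\dots,k$, and is $a$ at types $k+1,\dots,2k$, where $a\in(0,1)$ is defined by
$$\frac\epsilon{1-\epsilon}\cdot\frac a{1-a}=49.$$
Let $w_i$ be the fitness of the type reached from $0$ after $i$ mutations. Expanding over all mutation times gives $N_0=1+\sum_{l\geq1}S_l$, where, with $j_{l+1}=0$,
$$S_l=\sum_{j_1<\cdots<j_l\leq0}\ \prod_{i=1}^l\xi_{j_i}w_i^{\,j_{i+1}-j_i}.$$
For the constant mutation probability $1/8$ we have $\xi_n=1/7$. Summing the geometric series gives $S_{l+2k}=S_l>0$, so $N_0=\infty$.

In the random environment, $\E[\xi_0]=1/6$ and $\E[\sqrt{\xi_0}]=12^{-1/2}$. We estimate a fractional moment, as is done for pinning models in \cite{T08}. Write $l=2kp+r$ with $1\leq r\leq2k$, so that the lineage completes $p$ rounds of the cycle. In each complete round, we first sum over the $k-1$ times at which the lineage moves from one type of fitness $a$ to another. If it spends $t$ generations on these types in total, this sum has mean $\binom{t-1}{k-1}a^t6^{1-k}$.

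To the sum over all remaining mutation times we apply $\sqrt{\sum x_i}\leq\sum\sqrt{x_i}$. Once those times are fixed, the factors depend on disjoint sets of $\xi_j$'s. Independence and Jensen's inequality give $\E[\sqrt{S_l}]\leq c_k\Theta^p$, where $c_k<\infty$ accounts for the last $r$ mutations and
$$\Theta=12^{-(k+1)/2}\Big(\frac{\sqrt\epsilon}{1-\sqrt\epsilon}\Big)^k\sum_{t\geq k}\Big[\binom{t-1}{k-1}a^t6^{1-k}\Big]^{1/2}.$$
For $a'\in(a,1)$, we have $\sum_t\binom{t-1}{k-1}(a')^t=(a'/(1-a'))^k$. So by the Cauchy--Schwarz inequality,
$$\Theta^2\leq\frac a{a'-a}\Big[\frac1{72}\cdot\frac\epsilon{(1-\sqrt\epsilon)^2}\cdot\frac{a'}{1-a'}\Big]^k.$$
As $a'\downarrow a$, the bracket tends to $\frac{49}{72}\cdot\frac{11}9<1$. Choose $a'$ close to $a$, and then $k$ so large that $\Theta<1$. Then $\E[\sqrt{N_0}]\leq1+\sum_l\E[\sqrt{S_l}]<\infty$, and there is condensation.
\end{proof}

\section{Appendix}

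\subsection{Appendix A}

The next lemma combines the convexity theorem of Cohen \cite{C81} and Kato \cite{Ka82} with the homogeneity argument of Altenberg \cite{A12}. We give the proof in our setting.

\begin{lemma}\label{convex}
The function $\rho$ is convex on $[0,1)$.
\end{lemma}
\begin{proof}
Let $Df=wf$ and $Bf=wMf$. For $a\geq0$, let $r(a)$ be the spectral radius of $aD+B$. This operator is positive, so $r(a)$ belongs to its spectrum. The spectral mapping theorem and Gelfand's formula give
$$r(a)=\lim_{t\to\infty}\frac1t\ln\sup_{x\in\X}\big(e^{t(aD+B)}1\big)(x).$$
Expand $e^{t(aD+B)}$ in its Dyson series, whose terms are integrals of the products $e^{as_0D}Be^{as_1D}\cdots Be^{as_kD}$ with $s_i\geq0$. This writes $(e^{t(aD+B)}1)(x)$ as the integral of $\exp(a\sum_is_iw(x_i))$ against a positive measure that does not depend on $a$. By H\"older's inequality its logarithm is convex in $a$. Hence $r$ is convex, and so is $\rho(s)=s\,r(1/s-1)$ on $(0,1)$. As $\rho(s)\leq1=\rho(0)$, the convexity extends to $[0,1)$.
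\end{proof}

\subsection{Appendix B}

\begin{lemma}\label{ratio}
If $X$ and $X'$ take values in $[1,\infty)$ and have the same law, then $\E[X'/X]\geq1$, with equality only if $X'=X$ almost surely.
\end{lemma}
\begin{proof}
We may assume that $\E[X'/X]<\infty$. Then $\Delta=\ln X'-\ln X$ has an integrable positive part. For $c>0$, the bounded variable $\Delta_c=\min\{\ln X',c\}-\min\{\ln X,c\}$ has mean zero. As $c\to\infty$, its positive and negative parts increase to those of $\Delta$. So $\Delta$ is integrable with mean zero, and Jensen's inequality applied to $e^\Delta$ gives the result.
\end{proof}

\end{document}
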